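\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\F}{\FFF^{\Z^2}}
\newcommand{\e}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proofof}[1]{\noindent {\bf Proof of #1.}}{ \hfill\qed\\ }

\begin{document}

\title{Almost sure recurrence for the Ehrenfest wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random wind-tree model with finitely many rational tree sizes is almost surely recurrent when touching trees form concave corners in every component of the table. No independence is needed, and unit squares placed by site percolation are covered at every density. For disjoint trees we deduce that the independent model is almost surely recurrent for a typical distribution of tree sizes, in the sense of Baire. The corners also exclude a Brownian scaling limit.
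\end{abstract}

\maketitle

The wind-tree model of P.~and T.~Ehrenfest \cite{EhEh} describes a point particle reflected by parallel rectangular obstacles, the trees, scattered at random in the plane. A basic question is whether the particle keeps coming back, as a planar random walk does.

Rigorous answers have mostly concerned tables which are not random. For the periodic model, recurrence was obtained in special cases by Hardy and Weber \cite{HaWe}, for a residual set of tree sizes by Hubert, Leli\`evre and Troubetzkoy \cite{HuLeTr}, and for all sizes by Avila and Hubert \cite{AvHu}. Troubetzkoy \cite{Tr} chose the tree at each lattice site from a finite or countable list. He proved that recurrence obeys a 0-1 law for each ergodic measure on such tables, and that the Baire typical table is recurrent when the list contains a suitable tree. He offered this as evidence that recurrence is almost sure. Typical tables were later shown to be ergodic in almost every direction \cite{MaTr}. These typical tables, however, contain huge annuli of a prescribed form, which a table with independent random sites does not have. For random trees an invariance principle is known in a low density limit \cite{LuTo}, and for aperiodic billiards in general recurrence remains largely open \cite[Remark 4.5]{CaLe}.

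In this article we prove almost sure recurrence for two classes of random tables. We use the model of \cite{Tr}, except that trees are allowed to touch. Let $\FFF\subset(0,1]^2\cup\{(0,0)\}$ be finite or countable. An element $W\in\F$ places at each site $n\in\Z^2$ a closed rectangle centered at $n$, with sides parallel to the axes and dimensions $W_n$. The value $(0,0)$ leaves the site empty. The \emph{table} is the complement of the trees, and it may be disconnected. A component has a \emph{concave corner} if a horizontal and a vertical wall meet on its boundary at an interior angle $\pi/2$. This requires two trees which touch. We say that $\FFF$ is \emph{square tiled} if it is a finite subset of $\Q^2$.

The billiard flow has unit speed and preserves the phase volume. We write $q(t)$ for the position of the particle. The table is \emph{recurrent} if almost every phase point returns to each of its neighborhoods at arbitrarily large times.

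Our first result shows that concave corners decide the 0-1 law in favor of recurrence.

\begin{theo}\label{corner}
Let $\FFF$ be square tiled and let $\PP$ be a shift invariant probability measure on $\F$. Suppose that almost surely every component of the table has a concave corner. Then the table is almost surely recurrent.
\end{theo}

Some hypothesis is needed, as the empty table shows. For independent sites it is enough that a corner is possible.

\begin{theo}\label{iid}
Let $\FFF$ be square tiled and contain $(0,0)$, and suppose that some table in $\F$ has a concave corner. Let $\nu$ give positive probability to each element of $\FFF$. Then $\nu^{\Z^2}$-almost every table is recurrent.
\end{theo}

For example, occupy each site by a unit square with probability $p\in(0,1)$. The resulting billiard is almost surely recurrent for every $p$, including when the free region percolates.

Next we return to the disjoint trees of \cite{Tr}. Let
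\[
\FFF_0:=\bigl((0,1)^2\cap\Q^2\bigr)\cup\{(0,0)\},
\]
and let $\mathcal P$ be the complete metric space of probability measures on $\FFF_0$ with the $\ell^1$ distance.

\begin{theo}\label{generic}
There is a dense $G_\delta$ subset $G$ of $\mathcal P$ such that, for every $\nu\in G$, the table is $\nu^{\Z^2}$-almost surely recurrent.
\end{theo}

Thus any independent model with disjoint rational trees can be made almost surely recurrent by changing an arbitrarily small proportion of its trees. As far as we know, these are the first independent, non-periodic models in the setting of \cite{Tr} for which recurrence is proved. We do not settle the whole question. For a fixed finite list of disjoint trees, such as $\{(1/2,1/2),(0,0)\}$, almost sure recurrence remains open.

The proofs have two ingredients. First, a particle which nearly hits a concave corner retraces its path for a long time. This effect was identified by Hauge and Cohen \cite{HaCo}, and here it plays the role of the closed cylinders in \cite{HuLeTr,AvHu}. It gives a set of recurrent orbits of positive measure. Second, in almost every direction, recurrent and escaping orbits cannot share a component of the table. This is a version, for random tables, of the ergodicity theorem of Kerckhoff, Masur and Smillie \cite{KeMaSm}. We prove it analytically, using the identity for the Cauchy--Riemann operators that underlies the work of Forni \cite{Fo} and a summation over angular Fourier modes in the manner of Guillemin and Kazhdan \cite{GuKa}. For a recent related ergodicity theorem, on irrational triangles, see \cite{OA}. We claim no priority for this method.

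\medskip

We now introduce the flow seen from the particle. Let $\FFF$ be square tiled and let $\PP$ be shift invariant. The \emph{cell} of a site is the unit square centered at it. For a suitable even $Q$, all trees and cells are unions of squares of the grid $Q^{-1}\Z^2$. We call these squares \emph{tiles}, and we take their side as the unit of length except in the proofs of Theorems \ref{iid} and \ref{generic}. A tile is \emph{free} if no tree covers it.

Let $S$ be the set of triples $\sigma=(W,C,s)$, where $W\in\F$, $C$ is a free tile in the cell of the origin, and $s=(s_1,s_2)\in\{\pm1\}^2$. Let $m$ be the finite measure on $S$ given by the product of $\PP$ and counting measure. Define $r:S\to S$ as follows. If the horizontal neighbor of $C$ on the side $s_1$ is free, replace $C$ by that neighbor, shifting the table if the neighbor lies in another cell. Otherwise change the sign of $s_1$. Define $u$ in the same way, using vertical neighbors and $s_2$. Both maps are bijections, and they preserve $m$ because $\PP$ is shift invariant.

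Let $X:=S\times[0,1]^2$ with the identifications
\[
(\sigma,1,y)=(r\sigma,0,y),\qquad(\sigma,x,1)=(u\sigma,x,0),
\]
and let $\mu$ be the product of $m$ and Lebesgue measure. We write $\|\cdot\|$ for the norm of $L^2(\mu)$. The corners of the squares are called \emph{vertices}. The straight line flow on $X$ in the direction $e_\theta=(\cos\theta,\sin\theta)$ is defined on the orbits which avoid the vertices, and it preserves $\mu$.

A point $(\sigma,x,y)$ represents a position in $C$, with the horizontal coordinate $x$ measured in the direction $s_1$ and the vertical coordinate $y$ in the direction $s_2$. For $0<\theta<\pi/2$ the straight line flow is then the billiard flow with velocities $(\pm\cos\theta,\pm\sin\theta)$, up to shifts of the table. An open convex set of $\R^2$ which contains no point of $\Z^2$ lifts to $X$ once the lift of one point is chosen. On such a lift, the position in the table is a 1-Lipschitz function.

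An orbit \emph{escapes} if $|q(t)-q(0)|\to\infty$ as $t\to+\infty$. The proofs rely on three lemmas, of which the first is standard.

\begin{lemma}\label{escape}
A table on which almost no orbit escapes is recurrent.
\end{lemma}

\begin{proof}
Let $f$ be the time one map of the billiard flow and let $V$ be a wandering set for $f$. For every bounded part $B$ of the phase space,
\[
\sum_{n\ge0}\operatorname{vol}(V\cap f^{-n}B)=\sum_{n\ge0}\operatorname{vol}(f^nV\cap B)\le\operatorname{vol}(B)<\infty .
\]
Hence almost every point of $V$ escapes, and $V$ is null. So $f$ is conservative, and we apply the Poincar\'e recurrence property to a countable base of open sets.
\end{proof}

\begin{lemma}\label{invariant}
Let $(\theta,z)\mapsto\varphi_\theta(z)$ be a Borel function from $[0,2\pi)\times X$ to $[0,1]$. Suppose that $\varphi_\theta$ is constant on each segment of direction $e_\theta$ which avoids the vertices. Then, for almost every $\theta$, the function $\varphi_\theta$ agrees almost everywhere with a function of $\sigma$ alone which is invariant under $r$ and $u$.
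\end{lemma}

\begin{proof}
Call a bounded measurable function $g:X\to\mathbb C$ \emph{admissible} if it respects the identifications and is Lipschitz on each square, with a constant independent of $\sigma$. Put $D=\partial_x-i\partial_y$ and $\bar D=\partial_x+i\partial_y$. If $g=g_1+ig_2$ is admissible, then
\[
|Dg|^2-|\bar Dg|^2=4(\partial_xg_1\,\partial_yg_2-\partial_yg_1\,\partial_xg_2).
\]
The integral of this over a square is the boundary integral $4\oint g_1\,dg_2$. When we integrate over $\sigma$, the contributions of identified sides cancel, since $r$ and $u$ preserve $m$. As $|Dg|^2+|\bar Dg|^2=2|\nabla g|^2$, we obtain
\begin{equation}\label{CR}
\|Dg\|=\|\bar Dg\|=\|\nabla g\| .
\end{equation}

We first approximate $\varphi_\theta$ by admissible functions. Let $e_\theta^\perp=(-\sin\theta,\cos\theta)$, and let $\partial_\theta$ and $\partial_\theta^\perp$ denote the derivatives on $X$ along $e_\theta$ and $e_\theta^\perp$. Fix $0<\delta<1/2$ and $t\ge1$, and consider on $\R^2$ the norm
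\[
|v|_\theta:=\bigl(t^{-2}(v\cdot e_\theta)^2+t^2(v\cdot e_\theta^\perp)^2\bigr)^{1/2}.
\]
Let $d_\theta$ be the distance to $\Z^2$ in this norm. Define
\[
\chi_\theta:=
\begin{cases}
0&\text{if }d_\theta\le\delta^2,\\
\log(d_\theta/\delta^2)/\log(1/\delta)&\text{if }\delta^2\le d_\theta\le\delta,\\
1&\text{if }d_\theta\ge\delta .
\end{cases}
\]
This function is $\Z^2$-periodic, so it defines a function on $X$. It is the minimum of the integer translates of one function which is radial for $|\cdot|_\theta$. Moreover, $|\cdot|_\theta$ is carried to the Euclidean norm by an area preserving linear map. Therefore $\chi_\theta\ne1$ on a subset of $[0,1]^2$ of area at most $\pi\delta^2$, and
\begin{equation}\label{cutoff}
\int_{[0,1]^2}\bigl(t^2|\partial_\theta\chi_\theta|^2+t^{-2}|\partial_\theta^\perp\chi_\theta|^2\bigr)\le\frac{2\pi}{\log(1/\delta)} .
\end{equation}

Let $H^\theta$ be the straight line flow in the direction $e_\theta^\perp$, let $\e:=\delta^2/(2t)$, and put
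\[
\psi_\theta:=\frac1{2\e}\int_{-\e}^{\e}\varphi_\theta\circ H^\theta_h\,dh,\qquad g_\theta:=\chi_\theta\psi_\theta,
\]
with $g_\theta=0$ wherever $\chi_\theta=0$. Take a point with $d_\theta\ge\delta^2$. The open $|\cdot|_\theta$-ball of radius $\delta^2$ around it contains no lattice point, so it lifts to $X$. On this lift $\varphi_\theta$ depends only on the $e_\theta^\perp$ coordinate. The segment over which we average extends only to $|\cdot|_\theta$-distance $\delta^2/2$. Hence $\psi_\theta$ is Lipschitz near our point, with
\[
\partial_\theta\psi_\theta=0,\qquad
\partial^\perp_\theta\psi_\theta=\frac{\varphi_\theta\circ H^\theta_\e-\varphi_\theta\circ H^\theta_{-\e}}{2\e}.
\]
So $g_\theta$ is admissible, with a Lipschitz constant independent of $\theta$. Put $a_\theta:=\partial_\theta g_\theta$ and $b_\theta:=\partial_\theta^\perp g_\theta$. By \eqref{cutoff} and $0\le\psi_\theta\le1$,
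\begin{align*}
t^2\|a_\theta\|^2+t^{-2}\|b_\theta\|^2&\le\frac{4\pi m(S)}{\log(1/\delta)}+2\delta^{-4}\|\varphi_\theta\circ H^\theta_{2\e}-\varphi_\theta\|^2,\\
\|g_\theta-\varphi_\theta\|&\le\bigl(\pi\delta^2m(S)\bigr)^{1/2}+\|\psi_\theta-\varphi_\theta\| .
\end{align*}
A measure preserving flow acts continuously on $L^2$. So for fixed $\delta$ the last term in each line tends to $0$ as $t\to\infty$, boundedly in $\theta$. We can thus choose a sequence of pairs $(\delta,t)$ along which
\begin{equation}\label{small}
\int_0^{2\pi}\bigl(\|g_\theta-\varphi_\theta\|^2+t^2\|a_\theta\|^2+t^{-2}\|b_\theta\|^2\bigr)\,d\theta\longrightarrow0 .
\end{equation}

Next we expand in Fourier series in $\theta$. The coefficients $\hat g_n:=\frac1{2\pi}\int g_\theta e^{-in\theta}d\theta$ are admissible. Since $e^{i\theta}D=\partial_\theta-i\partial_\theta^\perp$ and $e^{-i\theta}\bar D=\partial_\theta+i\partial_\theta^\perp$, we have
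\[
D\hat g_{n-1}=\hat a_n-i\hat b_n,\qquad\bar D\hat g_{n+1}=\hat a_n+i\hat b_n .
\]
By \eqref{CR},
\[
\|\nabla\hat g_{n-1}\|^2-\|\nabla\hat g_{n+1}\|^2\le4\|\hat a_n\|\,\|\hat b_n\|\le2\bigl(t^2\|\hat a_n\|^2+t^{-2}\|\hat b_n\|^2\bigr).
\]
Fix $k\in\Z$ and sum over $n=k+1,k+3,\dots$. The left side telescopes, and $\|\nabla\hat g_n\|\to0$ as $n\to\infty$ by Parseval's identity. This gives
\[
\|\nabla\hat g_k\|^2\le\frac1\pi\int_0^{2\pi}\bigl(t^2\|a_\theta\|^2+t^{-2}\|b_\theta\|^2\bigr)\,d\theta .
\]
Along the sequence \eqref{small} we therefore have $\|\nabla\hat g_k\|\to0$ and $\|\hat g_k-\hat\varphi_k\|\to0$.

Finally, let $c(\sigma)$ be the mean of $\hat g_k$ over the square $\sigma$. The Poincar\'e inequality on the square gives $\|\hat g_k-c\|\le\|\nabla\hat g_k\|$. Comparing $c(\sigma)$ and $c(r\sigma)$ with the mean over their common side gives $\|c\circ r-c\|\le2\|\nabla\hat g_k\|$, and the same holds for $u$. So $\hat\varphi_k$ belongs to the closed subspace $V\subset L^2(\mu)$ of functions of $\sigma$ which are invariant under $r$ and $u$. This is true for every $k$, hence $\varphi_\theta\in V$ for almost every $\theta$.
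\end{proof}

Let $\Pi\subset S$ be the set of $\sigma$ on which both $r$ and $u$ act by a change of sign. These are the states in which $s$ points into a concave corner of the tile $C$.

\begin{lemma}\label{pocket}
Assume the hypotheses of Theorem \ref{corner}. Let $A\subset S$ be invariant under $r$ and $u$, with $m(A)>0$. Let $\theta\in(0,\pi/2)$ have irrational slope. Then $m(A\cap\Pi)>0$, and for arbitrarily large $T$ there is a set $P_T\subset A\times[0,1]^2$ of measure $m(A\cap\Pi)/16$ with the following property. For each initial point in $P_T$ there is $\tau\in(T/4,T/2)$ such that
\begin{equation}\label{retrace}
|q(\tau+h)-q(\tau-h)|\le1\qquad\text{for }0\le h\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
Using $r^{\pm1}$ and $u^{\pm1}$ we can move from $C$ to any tile of its component. In a tile next to a wall we can also reverse the corresponding sign. So the orbit of almost every $\sigma$ under the countable group generated by $r$ and $u$ meets $\Pi$. It follows that $m(A\cap\Pi)>0$.

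Let $\alpha:=\tan\theta$, let $N$ be a large denominator of a continued fraction convergent of $\alpha$, and let $T:=N/\cos\theta$. By the best approximation property of convergents,
\begin{equation}\label{cf}
|k-\alpha j|>\frac1{2N}\qquad\text{for all }(j,k)\in\Z^2\setminus\{0\}\text{ with }|j|<N .
\end{equation}

Take $\sigma\in A\cap\Pi$ and draw its square as $[-1,0]^2$, so that the concave corner is at the origin. For $0<|\eta|<1/(2N)$ the line $y=\alpha x+\eta$ crosses this square, provided $N$ is large. By \eqref{cf} it meets no lattice point with $|x|<N$. It therefore lifts to an orbit segment through $\sigma$. Let $q_\eta(x)$ be the position in the table at abscissa $x$.

Put $x_0:=\frac12\min(1,1/\alpha)$. For $|x|\le x_0$ the particle stays in its tile and meets only the two walls of the corner. In the coordinates of that tile,
\begin{equation}\label{fold}
q_\eta(x)=(-|x|,\,-|\alpha x+\eta|).
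\end{equation}
Thus $q_\eta(x)=q_{-\eta}(-x)$ for $|x|\le x_0$. Since billiard orbits are reversible, this identity persists for $|x|<N$.

The convex set $\{-N<x<0,\ |y-\alpha x|<1/(2N)\}$ contains no lattice point, by \eqref{cf}. Its lift through $\sigma$ contains the incoming parts, $x\le-x_0$, of both orbits $q_{\pm\eta}$. Hence $|q_\eta(-x)-q_{-\eta}(-x)|\le2|\eta|$ for $x_0\le x<N$. For $0\le x\le x_0$ the same bound follows from \eqref{fold}. Together these give
\[
|q_\eta(x)-q_\eta(-x)|\le2|\eta|\qquad\text{for }0\le x<N .
\]

Let $P_T$ consist of the points at abscissa $-x$ on these orbits, where
\[
\sigma\in A\cap\Pi,\qquad N/4<x<N/2,\qquad0<\eta<1/(4N).
\]
Then \eqref{retrace} holds with $\tau=x/\cos\theta$. The parameters $(x,\eta)$ describe a parallelogram of area $1/16$, which projects injectively to $\R^2/\Z^2$ by \eqref{cf}. For fixed $(x,\eta)$, the square containing the corresponding point of $P_T$ is the image of $\sigma$ under a word in $r^{-1}$ and $u^{-1}$ that does not depend on $\sigma$. This word preserves $A$ and $m$. So $P_T\subset A\times[0,1]^2$ and $\mu(P_T)=m(A\cap\Pi)/16$.
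\end{proof}

\begin{proofof}{Theorem \ref{corner}}
For $\theta\in(0,\pi/2)$, let $\varphi_\theta$ be the indicator function of the set of points of $X$ whose full orbit avoids the vertices and escapes. For other $\theta$ put $\varphi_\theta=0$. By Lemma \ref{invariant}, for almost every $\theta\in(0,\pi/2)$ the escaping set agrees, up to a null set, with $A_\theta\times[0,1]^2$, where $A_\theta$ is invariant under $r$ and $u$.

Suppose that $m(A_\theta)>0$ for such a $\theta$ with irrational slope. Apply Lemma \ref{pocket} to $A_\theta$ along a sequence $T\to\infty$. Since $\mu$ is finite, the points lying in infinitely many of the sets $P_T$ have measure at least $m(A_\theta\cap\Pi)/16>0$. Taking $h=\tau$ in \eqref{retrace}, we see that each of them comes back within distance $1$ of its initial position at arbitrarily large times. These points do not escape, although they lie in $A_\theta\times[0,1]^2$. This is a contradiction.

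So $m(A_\theta)=0$ for almost every $\theta$. By Fubini's theorem, on almost every table almost no orbit starting in the cell of the origin escapes. By shift invariance the same is true of every cell, and Lemma \ref{escape} completes the proof.
\end{proofof}

The shape of the trees played no role beyond the fact that they are unions of tiles. The same proof applies to any stationary random union of grid squares whose complementary components all have concave corners. In particular the trees may overlap.\\

\begin{proofof}{Theorem \ref{iid}}
We check the hypothesis of Theorem \ref{corner}. A bounded component always has a concave corner, at the highest of its rightmost tiles.

A concave corner is formed by two trees lying in a $2\times2$ block of sites. Fix such a pair. Call a $4\times4$ block of sites \emph{special} if this pair occupies its middle $2\times2$ block and all its other sites are empty. The free part of a special block is connected, has a concave corner, and contains the outer ring of cells. A given block is special with some probability $c>0$.

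Fix a tile $C$. For large $k\in4\Z$, let $E_k$ be the event that $C$ is joined, through free tiles in the columns of index at most $k$, to a tile touching the line $x=k+1/2$. This event depends only on those columns. On $E_k$, choose such a tile by a fixed rule. Then choose a $4\times4$ block in the columns $k+1,\dots,k+4$ whose left column contains the cell next to that tile. Given the columns up to $k$, this block is special with probability $c$, and in that case the component of $C$ has a concave corner.

If the component of $C$ is unbounded to the right, then $E_k$ occurs for all large $k$. The probability that $n$ successive events $E_k$ occur and none of their blocks is special is at most $(1-c)^n$. So almost surely such a component has a concave corner. The other three directions are treated in the same way, and there are countably many tiles.
\end{proofof}

\begin{proofof}{Theorem \ref{generic}}
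The idea is that, up to a fixed time, trees which nearly touch behave like trees which touch.

For a probability measure $\nu$ on $\FFF_0\cup\{(1,1)\}$ and integers $T>n\ge1$, consider the phase points based in the cell of the origin whose orbits satisfy
\[
|q(t)-q(0)|\ge1\qquad\text{for all }n<t<T .
\]
Let $\beta_{n,T}(\nu)$ be the $\nu^{\Z^2}$-expectation of the phase volume of this set. It involves only finitely many sites, so it is continuous in $\nu$ for the $\ell^1$ distance. Hence
\[
O_n:=\{\nu\in\mathcal P:\ \beta_{n,T}(\nu)<1/n\text{ for some }T>n\}
\]
is open.

We show that $O_n$ is dense. Given $\nu\in\mathcal P$ and $\e>0$, choose a finitely supported $\nu_*$ on $\FFF_0\cup\{(1,1)\}$ which charges both $(0,0)$ and $(1,1)$ and satisfies $\|\nu_*-\nu\|_1<\e$. Two unit squares at diagonally adjacent sites form a concave corner. By Theorem \ref{iid} there is therefore a $T$ with $\beta_{n,T}(\nu_*)<1/n$.

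Let $\nu_k\in\mathcal P$ be obtained from $\nu_*$ by moving the mass of $(1,1)$ to $(1-1/k,1-1/k)$. Then $\|\nu_k-\nu\|_1<\e$. If $W$ has law $\nu_*^{\Z^2}$, shrinking its unit squares gives a table $W^k$ with law $\nu_k^{\Z^2}$. Almost every orbit in $W$ avoids the corners of all trees, and up to time $T$ it has finitely many reflections, all transversal. For large $k$, the orbit in $W^k$ with the same initial point meets the same sides, and its position converges uniformly on $[0,T]$ to that of the orbit in $W$. A return to distance less than $1$ during $(n,T)$ thus persists for large $k$. The initial points which are free in $W^k$ but not in $W$ have volume tending to $0$. By dominated convergence,
\[
\limsup_{k\to\infty}\beta_{n,T}(\nu_k)\le\beta_{n,T}(\nu_*)<1/n .
\]
So $\nu_k\in O_n$ for large $k$, and $O_n$ is dense.

By Baire's theorem $G:=\bigcap_nO_n$ is a dense $G_\delta$. Let $\nu\in G$. An escaping orbit stays at distance at least $1$ from its initial position after time $n$, for all large $n$. The expected volume of the escaping points in a cell is therefore at most $\liminf_n1/n=0$. We conclude by Lemma \ref{escape}.
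\end{proofof}

This argument uses trees with smaller and smaller gaps between them, which is why it says nothing about a finite list of disjoint trees.

\section*{Abnormal diffusion}

Hauge and Cohen \cite{HaCo} predicted that retracing destroys normal diffusion when trees overlap. For our tables, Lemma \ref{pocket} gives a rigorous statement of this kind in every irrational direction and under every normalization. In the theorem one may take for $A$ the set of states whose tile lies in an unbounded component, so the obstruction is not trapping in bounded components.

\begin{theo}\label{abnormal}
Assume the hypotheses of Theorem \ref{corner}, and let $\theta\in(0,\pi/2)$ have irrational slope. Let $A\subset S$ be invariant under $r$ and $u$, with $m(A)>0$. Choose the initial point according to $\mu$ conditioned on $A\times[0,1]^2$. Then there is no function $c(T)\to\infty$ for which the processes
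\[
w_T(h):=\frac{q(Th)-q(0)}{c(T)},\qquad0\le h\le1,
\]
converge in law in $C([0,1],\R^2)$, as $T\to\infty$, to a Brownian motion with nonzero covariance.
\end{theo}

\begin{proof}
For $\gamma\ge0$, let $R_\gamma$ be the set of paths $w$ for which there is $\tau\in[1/4,1/2]$ with
\[
|w(\tau+h)-w(\tau-h)|\le\gamma\qquad\text{for }0\le h\le1/4 .
\]
By compactness of $[1/4,1/2]$, these sets are closed and $R_0=\bigcap_{\gamma>0}R_\gamma$. Fix $\gamma>0$. By Lemma \ref{pocket}, for arbitrarily large $T$ the path $w_T$ lies in $R_\gamma$ with probability at least
\[
\kappa:=\frac{m(A\cap\Pi)}{16\,m(A)}>0 .
\]
A limit law thus gives mass at least $\kappa$ to each $R_\gamma$ with $\gamma>0$, and hence to $R_0$.

Suppose that the limit is a Brownian motion, and let $B$ be a coordinate of it with positive variance. Almost surely $B$ is H\"older continuous with exponent $2/5$. On $R_0$, for all large $n$, there is then a point $\tau'\in n^{-1}\Z\cap[1/4,1/2]$ such that
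\[
|B(\tau'+j/16)-B(\tau'-j/16)|\le n^{-1/3}\qquad\text{for }j=1,2,3,4 .
\]
For each $\tau'$ these four variables form a nondegenerate Gaussian vector whose law does not depend on $\tau'$. So the probability that some $\tau'$ works is $O(n\cdot n^{-4/3})$, which tends to $0$. Hence $R_0$ has probability $0$, a contradiction.
\end{proof}

Hauge and Cohen predicted more, namely that the mean square displacement grows more slowly than linearly. We have not proved this, and it would be interesting to know whether it holds for the tables of Theorem \ref{iid}.

\end{document}
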